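\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathsf{T}}
\newcommand{\TB}{\mathsf{T}_{\mathsf{B}}}
\newcommand{\TP}{\mathsf{T}_{\parallel}}
\newcommand{\TE}{\mathsf{T}_{\eta}}
\newcommand{\eqdef}{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\fld}[1]{.\mathsf{#1}}
\newcommand{\Bool}{\kw{Bool}}
\newcommand{\true}{\kw{tt}}
\newcommand{\false}{\kw{ff}}
\newcommand{\ite}[3]{\kw{if}(#1;\,#2,\,#3)}
\newcommand{\elim}[4]{\kw{elim}_{#1}(#2;\,#3,\,#4)}
\newcommand{\U}{\kw{U}}
\newcommand{\N}{\kw{N}}
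\newcommand{\suc}{\kw{S}}
\newcommand{\isz}{\kw{Z}}
\newcommand{\prd}{\kw{P}}
\newcommand{\Desc}{\kw{Desc}}
\newcommand{\swap}{\kw{swap}}
\newcommand{\shift}{\kw{shift}}
\newcommand{\pre}{\kw{pre}}
\newcommand{\rep}{\kw{rep}}
\newcommand{\nxt}{\kw{next}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Type:Type Is Incompatible with Extensional Sums:\\
Fixed Points from a Parallel Conditional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dependent type theory with $\Pi$-types, $\Sigma$-types, Booleans,
and a type of all types.
If a conditional with two equal branches is judgmentally equal to that branch,
the theory has a genuine fixed-point combinator, rather than just a looping
combinator. This law is equationally consistent, and the construction needs
no W-types, recursive types, or identity types.
As a consequence, the $\eta$-law for Booleans or for binary sums makes any
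two terms of the same type equal, and no nontrivial model of the theory has a
distributive coproduct $1+1$.
Whether a fixed-point combinator exists with $\beta$-rules alone remains open.
\end{abstract}

\section{Introduction}

Martin-L\"of's first type theory~\cite{ml71} had a type of all types,
$\ast:\ast$, and Girard~\cite{girard} discovered that this makes every type
inhabited. The theory is therefore useless as a logic. It survives as a
programming language, because its \emph{equational} theory is not trivial.
How much recursion does Girard's paradox put into this language?

Meyer and Reinhold~\cite{mr} suggested that the paradox yields a
\emph{fixed-point combinator}, that is, a closed term
\[
  Y:\Pi A{:}\ast.\,(A\to A)\to A
  \qquad\text{such that}\qquad
  Y\,A\,f\equiv f\,(Y\,A\,f).
\]
Howe~\cite{howe} found that the term in question is only a
\emph{looping combinator}, the first member of a sequence with
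$L_n\,A\,f\equiv f\,(L_{n+1}\,A\,f)$.
Coquand~\cite{trees} obtained a fixed-point combinator by adding W-types,
and left open whether they can be dispensed with.
The problem is still reported as open for the theory with $\Pi$-types and
judgmental $\beta\eta$-equality~\cite{inversion}.

The distinction matters for semantics. A cartesian closed category with fixed
points and a coproduct $1+1$ is trivial~\cite{hp}, whereas looping combinators
coexist with coproducts (Ex.~\ref{ex:finite}).
The familiar models of $\ast:\ast$ are made of domains~\cite{cardelli,inversion},
so they have fixed points and lack coproducts.
To the best of our knowledge, it was not known whether this is a feature of
these models or a consequence of $\ast:\ast$ itself.

In this paper we settle the latter question for the theory $\T$ with
$\Pi$-types, $\Sigma$-types and $\ast:\ast$.
We prove that \textbf{adding Booleans or binary sums with their $\eta$-law makes
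$\T$ trivial}.
The proof goes through a new fixed-point combinator, for which a small part
of the $\eta$-law is enough, namely the law of the \emph{parallel conditional}:
\[
  \kw{if}\ b\ \kw{then}\ t\ \kw{else}\ t\ \equiv\ t.
\]
With this law alone the theory stays nontrivial.
Thus Coquand's W-types can be replaced by Booleans subject to one equation
that has nothing recursive about it.
This is a partial answer to his question: we have not been able to remove the
equation, and \emph{we do not settle the fixed-point problem for the pure
type system $\lambda\ast$, or for $\T$ itself}.

\smallskip
{\bf Absorbing the Growth.}
In Russell's paradox one takes an element $x$ of a set
$r=\{w\mid R(w)\}$ and extracts a proof of $R(x)$.
With W-types this can be done exactly.
When sets are encoded as graphs, one gets instead a proof of $R(b)$ for some
other graph $b$, together with a \emph{link} relating $x$ to $b$.
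Each round of the paradox produces one more link, so the term grows instead of
repeating.

Our idea is to start with infinitely many links.
We use as witness of ill-foundedness an infinite sequence in which memberships
and links alternate. A link can be exchanged with the membership that follows it,
and all these exchanges can be performed at once, with no induction along the
sequence. A round of the paradox then amounts to exchanges and to prefixing one
entry. In the computation of interest, the sequence is constant and the exchanges
leave it unchanged. What remains is to see that prefixing $c$ to the sequence
$c,c,c,\ldots$ gives back the same sequence, and this is what the parallel
conditional provides.

\smallskip
{\bf Structure of This Paper.}
Section~\ref{sec:theory} ({\bf The Type Theory}) fixes the systems and notation.
Section~\ref{sec:descents} ({\bf Graphs and Descents}) defines the sequences and
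the operations on them.
Section~\ref{sec:fix} ({\bf The Fixed-Point Combinator}) builds $Y$ and
verifies its equation.
Section~\ref{sec:collapse} ({\bf Triviality and Consistency}) shows that the
$\eta$-law collapses the theory and that the parallel law does not.
Section~\ref{sec:conclusion} ({\bf Conclusion}) discusses what is left open and
related work.

\section{The Type Theory $\T$}
\label{sec:theory}

In this section we present the theory $\T$ (Def.~\ref{def:T}) and three
extensions with Booleans (Def.~\ref{def:bool}). We then isolate the notion of
natural conditional (Def.~\ref{def:cond}), and record the equations of the
predecessor function on open terms (Lem.~\ref{lem:pred}).

\begin{definition}[The theory $\T$]
\label{def:T}
Terms are given by:
\[
  t,u,A,B ::= x \mid \ast \mid \Pi x{:}A.B \mid \lambda x{:}A.t \mid t\,u
  \mid \Sigma x{:}A.B \mid \tup{t,u}_{\Sigma x:A.B} \mid t.1 \mid t.2
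\]
Types are the terms of type $\ast$, and $\ast:\ast$.
Equality is a typed judgment $\Gamma\vdash t\equiv u:A$. It is the congruence
generated by the $\beta$-rules for functions and pairs.
The rules are listed in the appendix.
\end{definition}

No $\eta$-law for $\Pi$ or $\Sigma$ is assumed.
An \emph{extension} of $\T$ is obtained by adding term formers and rules,
stable under weakening and substitution, with equality remaining a congruence.
It is \emph{trivial} if $\Gamma\vdash t\equiv u:A$ holds whenever
$\Gamma\vdash t:A$ and $\Gamma\vdash u:A$.

We write $A\to B$ and $A\times B$ for non-dependent types, and nest triples to
the right. We omit arguments that can be read off from the types of the other
arguments. We also omit annotations on abstractions and pairs: they are the
ones prescribed by the displayed type of the term.
Annotations do count for equality.\footnote{This is essential. If abstractions
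carry no domains, a fixed-point combinator is already known~\cite{bc}.}

\begin{definition}[Booleans]
\label{def:bool}
The theory $\TB$ extends $\T$ with $\Bool:\ast$, with $\true,\false:\Bool$,
and with the eliminator
\[
  \frac{\Gamma,z{:}\Bool\vdash C:\ast \qquad \Gamma\vdash b:\Bool \qquad
        \Gamma\vdash t:C[\true/z] \qquad \Gamma\vdash u:C[\false/z]}
       {\Gamma\vdash\elim{z.C}{b}{t}{u}:C[b/z]}
\]
subject to $\elim{z.C}{\true}{t}{u}\equiv t$ and
$\elim{z.C}{\false}{t}{u}\equiv u$.
Consider the following rules, where $\Gamma\vdash C:\ast$, so that $z$ does not
occur in $C$:
\[
  \frac{\Gamma\vdash b:\Bool\qquad\Gamma\vdash t:C}
       {\Gamma\vdash\elim{z.C}{b}{t}{t}\equiv t:C}\ \textsc{Par}
  \qquad
  \frac{\Gamma\vdash b:\Bool\qquad\Gamma,z{:}\Bool\vdash t:C}
       {\Gamma\vdash\elim{z.C}{b}{t[\true/z]}{t[\false/z]}\equiv t[b/z]:C}\ \textsc{Eta}
\]
We write $\TP$ for $\TB+\textsc{Par}$ and $\TE$ for $\TB+\textsc{Eta}$.
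\end{definition}

Rule \textsc{Par} is the special case of \textsc{Eta} in which $z$ does not occur
in $t$.

\begin{definition}[Conditionals]
\label{def:cond}
A \emph{conditional} in an extension of $\T$ consists of a closed type $\kw{B}$
and closed terms $\true,\false:\kw{B}$ and
$\kw{if}:\Pi X{:}\ast.\,\kw{B}\to X\to X\to X$ such that
\[
  \ite{\true}{x}{x'}\equiv x \qquad\qquad \ite{\false}{x}{x'}\equiv x'
\]
for variables $X:\ast$ and $x,x':X$.
It is \emph{natural} if moreover, for variables $X':\ast$, $F:X\to X'$ and
$b:\kw{B}$,
\[
  F\,(\ite{b}{x}{x'})\equiv\ite{b}{F\,x}{F\,x'}.
\]
\end{definition}

Taking $F$ to be a constant function shows that a natural conditional satisfies
\begin{equation}
  \label{eq:idem}
  \ite{b}{x}{x}\equiv x.
\end{equation}
In $\TB$ and its extensions we use the conditional
$\ite{b}{x}{x'}\eqdef\elim{z.X}{b}{x}{x'}$.
In $\TP$ it satisfies~\eqref{eq:idem} by \textsc{Par}.

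\smallskip
{\bf Numerals.}
Sequences will be indexed by Church numerals:
\[
  \N\eqdef\Pi X{:}\ast.\,(X\to X)\to X\to X
  \qquad
  0\eqdef\lambda X\,g\,x.\,x
  \qquad
  \suc\eqdef\lambda i\,X\,g\,x.\,g\,(i\,X\,g\,x)
\]
We need neither induction on $\N$ nor the equation $\prd(\suc\,i)\equiv i$ for a
predecessor $\prd$. Kleene's pairing construction gives the following weaker
equations, which hold when $i$ is a variable.

\begin{lemma}[Predecessor]
\label{lem:pred}
Given a conditional, there are closed terms $\isz:\N\to\kw{B}$ and
$\prd:\N\to\N$ such that, for $i:\N$,
\[
  \isz\,0\equiv\true
  \qquad
  \isz\,(\suc\,i)\equiv\false
  \qquad
  \prd\,(\suc\,i)\equiv\ite{\isz\,i}{0}{\suc\,(\prd\,i)}.
\]
\end{lemma}
\begin{proof}
Let $g\eqdef\lambda p{:}\kw{B}\times\N.\,\tup{\false,\ite{p.1}{0}{\suc\,(p.2)}}$
and $K\eqdef\lambda i{:}\N.\ i\,(\kw{B}\times\N)\,g\,\tup{\true,0}$.
Put $\isz\eqdef\lambda i.\,(K\,i).1$ and $\prd\eqdef\lambda i.\,(K\,i).2$.
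The equations follow from $K\,0\equiv\tup{\true,0}$ and
$K\,(\suc\,i)\equiv g\,(K\,i)$.
\end{proof}

\section{Graphs and Descents}
\label{sec:descents}

In this section we define graphs, membership and links (Def.~\ref{def:graphs}),
and prove the exchange lemma (Lem.~\ref{lem:swap}).
We then introduce descents (Def.~\ref{def:desc}), with the operations of shifting
(Lem.~\ref{lem:shift}) and prefixing (Lem.~\ref{lem:prepar} and
Lem.~\ref{lem:prenat}). Everything before prefixing takes place in $\T$.

\begin{definition}[Graphs, membership, links]
\label{def:graphs}
The type of \emph{graphs} is
\[
  \U\eqdef\Sigma X{:}\ast.\ (X\to X\to\ast)\times(X\to\ast).
\]
The components of $u:\U$ are its type of nodes $|u|$, its edge relation $<_u$,
and its predicate of top nodes $\kw{top}_u$.
Given $v:\U$, $X:\ast$, $E:X\to X\to\ast$ and $b:X$, the type of
\emph{maps of $v$ below $b$} is
\[
\begin{array}{rl}
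  \kw{Map}(v,X,E,b)\eqdef\Sigma\varphi{:}|v|\to X.
  & \big(\Pi a'\,a{:}|v|.\ a'<_v a\to E\,(\varphi\,a')\,(\varphi\,a)\big)\\[2pt]
  & {}\times\big(\Pi a{:}|v|.\ \kw{top}_v\,a\to E\,(\varphi\,a)\,b\big).
\end{array}
\]
We define three closed terms of type $\U\to\U\to\ast$, written infix:
\[
\begin{array}{rcll}
  v\in u & \eqdef & \Sigma b{:}|u|.\ \kw{top}_u\,b\times\kw{Map}(v,|u|,<_u,b)
    & \text{(\emph{membership})}\\[2pt]
  v\lhd y & \eqdef & \kw{Map}(v,\U,\in,y)
    & \text{(\emph{link})}\\[2pt]
  x\succ x' & \eqdef & \Sigma y{:}\U.\ (y\in x)\times(x'\lhd y)
    & \text{(\emph{step})}
\end{array}
\]
The components of $e:v\in u$ are written $e\fld{node}$, $e\fld{top}$,
$e\fld{map}$. Those of $c:x\succ x'$ are written $c\fld{mid}$, $c\fld{mem}$,
$c\fld{lnk}$.
\end{definition}

A graph presents the set whose elements are presented by its top nodes.
None of these definitions is recursive. The definition of $\lhd$ uses $\U$ as a
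type of nodes, which is possible because $\ast:\ast$.
Informally, $v\lhd y$ says that $v$, regarded as a graph, is included in $y$,
regarded as a node of $(\U,\in)$.

\begin{lemma}[Exchange]
\label{lem:swap}
There is a closed term
\[
  \swap:\Pi x\,y\,x'{:}\U.\ (x\lhd y)\to(x'\in x)\to(y\succ x').
\]
\end{lemma}
\begin{proof}
Let $l:x\lhd y$ have components $\varphi,m,t$. Let $e:x'\in x$ have components
$b,\rho,k$, and let $k$ have components $\psi,m',t'$. Their types are:
\[
\begin{array}{l@{\qquad}l}
  \varphi:|x|\to\U
  & \psi:|x'|\to|x|\\
  m:\Pi a'\,a.\ a'<_x a\to\varphi\,a'\in\varphi\,a
  & m':\Pi a'\,a.\ a'<_{x'}a\to\psi\,a'<_x\psi\,a\\
  t:\Pi a.\ \kw{top}_x\,a\to\varphi\,a\in y
  & t':\Pi a.\ \kw{top}_{x'}\,a\to\psi\,a<_x b
\end{array}
\]
together with $b:|x|$ and $\rho:\kw{top}_x\,b$.
Then $t\,b\,\rho:\varphi\,b\in y$, and composing the two maps gives a link
\[
  l\circ k\eqdef\big\langle\,
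    \lambda a.\,\varphi\,(\psi\,a),\ \
    \lambda a'\,a\,q.\,m\,(\psi\,a')\,(\psi\,a)\,(m'\,a'\,a\,q),\ \
    \lambda a\,q.\,m\,(\psi\,a)\,b\,(t'\,a\,q)
  \,\big\rangle
\]
of type $x'\lhd\varphi\,b$. We take
$\swap(l,e)\eqdef\tup{\varphi\,b,\ t\,b\,\rho,\ l\circ k}$.
\end{proof}

\begin{definition}[Descents]
\label{def:desc}
The type of \emph{descents from} $x:\U$ is
\[
  \Desc(x)\eqdef\Sigma s{:}\N\to\U.\ (x\succ s\,0)\times
  \big(\Pi i{:}\N.\ s\,i\succ s\,(\suc\,i)\big).
\]
The components of a descent $D$ are written $D\fld{seq}$, $D\fld{first}$,
$D\fld{rest}$. For $c:x\succ x$, the \emph{constant descent} is
$\rep(c)\eqdef\tup{\lambda i.\,x,\ c,\ \lambda i.\,c}:\Desc(x)$.
\end{definition}

The next operation discards the first membership of a descent, and exchanges
every link with the membership that follows it.

\begin{lemma}[Shifting]
\label{lem:shift}
There is a closed term
\[
  \shift:\Pi x{:}\U.\ \Pi D{:}\Desc(x).\ \Desc(D\fld{first}\fld{mid}).
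\]
\end{lemma}
\begin{proof}
Let $D$ have components $s,c,d$, and let $s'\eqdef\lambda i.\,(d\,i)\fld{mid}$.
We have:
\[
\begin{array}{l@{\qquad}l}
  c\fld{lnk}:s\,0\lhd c\fld{mid}
  & (d\,0)\fld{mem}:s'\,0\in s\,0\\
  (d\,i)\fld{lnk}:s\,(\suc\,i)\lhd s'\,i
  & (d\,(\suc\,i))\fld{mem}:s'\,(\suc\,i)\in s\,(\suc\,i)
\end{array}
\]
Applying $\swap$ to each row gives steps $c\fld{mid}\succ s'\,0$ and
$s'\,i\succ s'\,(\suc\,i)$. So we take
\[
  \shift(D)\eqdef\big\langle\,s',\ \
   \swap(c\fld{lnk},(d\,0)\fld{mem}),\ \
   \lambda i.\,\swap((d\,i)\fld{lnk},(d\,(\suc\,i))\fld{mem})\,\big\rangle.
  \qedhere
\]
\end{proof}

From now on, $\swap$ and $\shift$ denote the terms built in these two proofs.

\smallskip
{\bf Prefixing.}
We also need to put a step in front of a descent. This is the only place in the
construction where equations other than $\beta$ are used.

\begin{definition}
\label{def:pre}
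A \emph{prefixing operator} is a closed term
\[
  \pre:\Pi w\,x{:}\U.\ (w\succ x)\to\Desc(x)\to\Desc(w).
\]
It is \emph{stationary} if
$x{:}\U,\ c{:}x\succ x\ \vdash\ \pre(c,\rep(c))\equiv\rep(c):\Desc(x)$.
\end{definition}

The two constructions below share their first component.
Given a conditional, a step $c':w\succ x$, and a descent $D:\Desc(x)$ with
components $s,c,d$, put
\[
  \hat s\eqdef\lambda i.\ \ite{\isz\,i}{x}{s\,(\prd\,i)}.
\]
By Lem.~\ref{lem:pred},
\begin{equation}
  \label{eq:shat}
  \hat s\,0\equiv x
  \qquad\qquad
  \hat s\,(\suc\,i)\equiv s\,\big(\ite{\isz\,i}{0}{\suc\,(\prd\,i)}\big).
\end{equation}
Hence any term $\hat d:\Pi i.\ \hat s\,i\succ\hat s\,(\suc\,i)$ yields a prefixing
operator $\pre(c',D)\eqdef\tup{\hat s,c',\hat d}$.
If the conditional satisfies~\eqref{eq:idem} and $D$ is $\rep(c)$, then
$\hat s\equiv\lambda i.\,\ite{\isz\,i}{x}{x}\equiv\lambda i.\,x$.
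For stationarity it then remains to check that $\hat d\equiv\lambda i.\,c$.

\begin{lemma}
\label{lem:prepar}
There is a prefixing operator in $\TB$ which is stationary in $\TP$.
\end{lemma}
\begin{proof}
For $i:\N$ and $z:\Bool$, consider the type
\[
  C\eqdef\ \ite{z}{x}{s\,(\prd\,i)}\ \succ\ s\,\big(\ite{z}{0}{\suc\,(\prd\,i)}\big).
\]
Then $C[\true/z]\equiv(x\succ s\,0)$, which is the type of $c$, and
$C[\false/z]\equiv\big(s\,(\prd\,i)\succ s\,(\suc\,(\prd\,i))\big)$, which is the
type of $d\,(\prd\,i)$. By~\eqref{eq:shat},
$C[\isz\,i/z]\equiv(\hat s\,i\succ\hat s\,(\suc\,i))$. So we may take
\[
  \hat d\eqdef\lambda i.\ \elim{z.C}{\isz\,i}{c}{d\,(\prd\,i)}.
\]
Now let $D$ be $\rep(c)$, so that $s\equiv\lambda i.\,x$ and
$d\equiv\lambda i.\,c$. Then $C\equiv(\ite{z}{x}{x}\succ x)$, and this is equal to
$x\succ x$ by \textsc{Par}. By congruence and \textsc{Par} again,
$\hat d\equiv\lambda i.\,\elim{z.\,x\succ x}{\isz\,i}{c}{c}\equiv\lambda i.\,c$.
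\end{proof}

If the conditional is natural, no dependent eliminator is needed.

\begin{lemma}
\label{lem:prenat}
Every extension of $\T$ with a natural conditional has a stationary prefixing
operator.
\end{lemma}
\begin{proof}
For $i:\N$, consider the following term of type
$Q\eqdef\Sigma u{:}\U.\,\Sigma v{:}\U.\ u\succ v$:
\[
  p_i\eqdef\kw{if}\big(\isz\,i;\ \tup{x,\,s\,0,\,c},\
    \tup{s\,(\prd\,i),\,s\,(\suc\,(\prd\,i)),\,d\,(\prd\,i)}\big).
\]
The first two projections of $Q$ are functions $Q\to\U$, so naturality applies to
them. The first component of $p_i$ is thus equal to $\hat s\,i$.
The second is equal to $\ite{\isz\,i}{s\,0}{s\,(\suc\,(\prd\,i))}$, and hence to
$\hat s\,(\suc\,i)$, by naturality for $s$ and~\eqref{eq:shat}.
Therefore $\hat d\eqdef\lambda i.\,p_i.2.2$ has the required type.
If $D$ is $\rep(c)$, both branches of $p_i$ are equal to $\tup{x,x,c}$.
By~\eqref{eq:idem} so is $p_i$, and $\hat d\equiv\lambda i.\,c$.
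\end{proof}

\section{The Fixed-Point Combinator}
\label{sec:fix}

In this section we define a paradoxical graph $r$ and a step from $r$ to itself
(Def.~\ref{def:r}). The key computation shows that the exchange reproduces this
step (Lem.~\ref{lem:key}). From it we derive the fixed-point theorem
(Thm.~\ref{thm:fix}). Finally, we describe how the same term behaves under the
$\beta$-rules alone (Prop.~\ref{prop:loop}).

We work in an extension of $\T$ with a prefixing operator $\pre$, in the context
$A{:}\ast,\ f{:}A\to A$. The type $A$ plays the role of falsity. Put
\[
  R\eqdef\lambda w{:}\U.\ (w\lhd w)\times(\Desc(w)\to A)
  \qquad\qquad
  r\eqdef\tup{\U,\in,R}:\U.
\]
Thus the top nodes of $r$ are the graphs that are linked to themselves and admit no
descent. Computing the projections of $r$ gives, for $v:\U$,
\begin{equation}
  \label{eq:memr}
  (v\in r)\ \equiv\ \Sigma b{:}\U.\ R\,b\times(v\lhd b).
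\end{equation}

{\bf Refuting a Descent from $r$.}
Let $D:\Desc(r)$, and abbreviate $y\eqdef D\fld{first}\fld{mid}$ and
$e\eqdef D\fld{first}\fld{mem}:y\in r$. By~\eqref{eq:memr},
\[
  e\fld{node}:\U
  \qquad
  e\fld{top}:R\,(e\fld{node})
  \qquad
  e\fld{map}:y\lhd e\fld{node}.
\]
Let $D'\eqdef\shift(D):\Desc(y)$ and $y'\eqdef D'\fld{first}\fld{mid}$.
Then $D'\fld{first}\fld{mem}:y'\in y$, so
$\swap(e\fld{map},D'\fld{first}\fld{mem})$ is a step $e\fld{node}\succ y'$.
Moreover $\shift(D'):\Desc(y')$. We may therefore define:
\[
\begin{array}{rcll}
  \nxt(D) & \eqdef &
    \pre\big(\swap(e\fld{map},D'\fld{first}\fld{mem}),\ \shift(D')\big)
    & :\ \Desc(e\fld{node})\\[3pt]
  h & \eqdef & \lambda D{:}\Desc(r).\ f\,\big((e\fld{top}).2\ \nxt(D)\big)
    & :\ \Desc(r)\to A
\end{array}
\]

\begin{definition}[The paradoxical step]
\label{def:r}
We define, in this order:
\[
\begin{array}{rcll}
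  l_0 & \eqdef &
    \tup{\lambda a.\,a,\ \ \lambda a'\,a\,q.\,q,\ \ \lambda a\,q.\,\tup{a,q,q.1}}
    & :\ r\lhd r\\
  \rho_0 & \eqdef & \tup{l_0,h} & :\ R\,r\\
  e_0 & \eqdef & \tup{r,\rho_0,l_0} & :\ r\in r\\
  c_0 & \eqdef & \tup{r,e_0,l_0} & :\ r\succ r\\
  D_0 & \eqdef & \rep(c_0) & :\ \Desc(r)
\end{array}
\]
\end{definition}

The first two components of $l_0$ are well typed because $|r|\equiv\U$ and $<_r$
is equal to $\in$. In the third, $q$ has type $\kw{top}_r\,a\equiv R\,a$.
So $q.1:a\lhd a$, and $\tup{a,q,q.1}:a\in r$ by~\eqref{eq:memr}.
The typing of $e_0$ also uses~\eqref{eq:memr}.

\begin{lemma}
\label{lem:key}
The following hold by the $\beta$-rules alone:
\begin{enumerate}
\item $\swap(l_0,e_0)\equiv c_0$.
\item $\shift(D_0)\equiv D_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1 we use the notation of Lem.~\ref{lem:swap}, with $x$, $y$ and $x'$ all
equal to $r$. Here $b\equiv r$, $\rho\equiv\rho_0$ and $k\equiv l_0$, so
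\[
  \varphi\equiv\psi\equiv\lambda a.\,a
  \qquad
  m\equiv m'\equiv\lambda a'\,a\,q.\,q
  \qquad
  t\equiv t'\equiv\lambda a\,q.\,\tup{a,q,q.1}.
\]
The three components of $\swap(l_0,e_0)$ are therefore:
\begin{align*}
  \varphi\,b &\equiv r,\\
  t\,b\,\rho &\equiv \tup{r,\rho_0,\rho_0.1}\equiv\tup{r,\rho_0,l_0}=e_0,\\
  l_0\circ k &\equiv
    \tup{\lambda a.\,a,\ \ \lambda a'\,a\,q.\,q,\ \ \lambda a\,q.\,t'\,a\,q}
    \equiv l_0.
\end{align*}
The annotations agree as well. The domains of the abstractions in $l_0\circ k$ are
$|x'|$, $a'<_{x'}a$ and $\kw{top}_{x'}\,a$ with $x':=r$, which are those of $l_0$.
The tuples are annotated according to the types $r\succ r$, $r\in r$ and
$r\lhd\varphi\,b$, and the last is equal to $r\lhd r$.

For item~2, unfolding the definitions gives
\[
  \shift(D_0)\equiv
  \big\langle\lambda i.\,c_0\fld{mid},\ \
       \swap(c_0\fld{lnk},c_0\fld{mem}),\ \
       \lambda i.\,\swap(c_0\fld{lnk},c_0\fld{mem})\big\rangle,
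\]
where all the implicit graph arguments are equal to $r$.
By item~1 this is equal to $\tup{\lambda i.\,r,\ c_0,\ \lambda i.\,c_0}$,
at type $\Desc(c_0\fld{mid})\equiv\Desc(r)$.
\end{proof}

\begin{theorem}[Fixed points]
\label{thm:fix}
Every extension of $\T$ with a stationary prefixing operator has a closed term
$Y:\Pi A{:}\ast.\,(A\to A)\to A$ such that
\[
  A{:}\ast,\ f{:}A\to A\ \vdash\ Y\,A\,f\equiv f\,(Y\,A\,f):A.
\]
In particular this holds for $\TP$, and for every extension of $\T$ with a natural
conditional.
\end{theorem}
\begin{proof}
Take $Y\eqdef\lambda A\,f.\ h\,D_0$. In the definition of $\nxt(D_0)$ we have
$e\equiv e_0$, and $D'\equiv D_0$ by Lem.~\ref{lem:key}. Hence
\[
  \nxt(D_0)\ \equiv\ \pre(\swap(l_0,e_0),\shift(D_0))\ \equiv\ \pre(c_0,\rep(c_0))
  \ \equiv\ D_0,
\]
by Lem.~\ref{lem:key} and stationarity.
Since $(e_0\fld{top}).2\equiv\rho_0.2\equiv h$, we conclude that
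\[
  h\,D_0\ \equiv\ f\,\big((e_0\fld{top}).2\ \nxt(D_0)\big)\ \equiv\ f\,(h\,D_0).
\]
The last claim follows from Lem.~\ref{lem:prepar} and Lem.~\ref{lem:prenat}.
\end{proof}

\begin{example}[Recursive types]
Taking $A:=\ast$, every equation $X\equiv F\,X$ with $F:\ast\to\ast$ has a solution
in $\TP$. For instance, $X\eqdef Y\,{\ast}\,(\lambda Z{:}\ast.\,Z\to Z)$ is a closed
type such that $X\equiv(X\to X)$.
\end{example}

{\bf Behavior Under the $\beta$-Rules.}
With the prefixing operator of Lem.~\ref{lem:prepar}, the term $Y$ is already
typable in $\TB$. There, each round wraps the sequences in one more conditional on
the bound variable $i$.

\begin{proposition}
\label{prop:loop}
In $\TB$, the term $Y$ is a looping combinator.
\end{proposition}
\begin{proof}
Write $\bar n$ for $\suc^n\,0$. Call $D:\Desc(r)$ \emph{flat} if
$D\fld{first}\equiv c_0$, and $D\fld{seq}\,\bar n\equiv r$ and
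$D\fld{rest}\,\bar n\equiv c_0$ for every $n$. Clearly $D_0$ is flat.
Suppose that $D$ is flat. Then $\shift(D)$ is flat by item~1 of
Lem.~\ref{lem:key}. By Lem.~\ref{lem:pred} and induction on $n$ we have
$\isz\,\bar 0\equiv\true$, $\isz\,\overline{n+1}\equiv\false$ and
$\prd\,\overline{n+1}\equiv\bar n$, so $\pre(c_0,D)$ is flat too.
It follows that $\nxt(D)\equiv\pre(c_0,\shift(\shift(D)))$ is flat, and that
$h\,D\equiv f\,(h\ \nxt(D))$.
It suffices to take $L_n\eqdef\lambda A\,f.\ h\ \nxt^n(D_0)$.
\end{proof}

\section{Triviality and Consistency}
\label{sec:collapse}

In this section we show that a natural conditional makes $\T$ trivial
(Thm.~\ref{thm:trivial}), and we draw the consequences for $\eta$-laws
(Coro.~\ref{coro:eta}) and for models (Coro.~\ref{coro:models}).
We then show that $\TP$ is not trivial (Prop.~\ref{prop:consistent}), so its
fixed-point equation is not the effect of a collapse.

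The next proof combines Thm.~\ref{thm:fix} with the known fact that a fixed point
of negation is incompatible with a coproduct~\cite{hp}. We give that argument in
full, since we assume only naturality.

\begin{theorem}[Triviality]
\label{thm:trivial}
Every extension of $\T$ with a natural conditional is trivial.
\end{theorem}
\begin{proof}
Using Thm.~\ref{thm:fix}, let
$b\eqdef Y\,\kw{B}\,(\lambda z.\,\ite{z}{\false}{\true})$, so that
$b\equiv\ite{b}{\false}{\true}$. By naturality, for every $F:\kw{B}\to C$,
\begin{equation}
  \label{eq:liar}
  F\,b\ \equiv\ \ite{b}{F\,\false}{F\,\true}.
\end{equation}
Let $t,u:C$ be terms in any context. Taking $F\eqdef\lambda z.\,\ite{z}{t}{u}$
in~\eqref{eq:liar} gives $\ite{b}{t}{u}\equiv\ite{b}{u}{t}$. Now consider
\[
  G\eqdef\lambda z.\ \kw{if}\big(z;\ \ite{z}{t}{u},\ \ite{z}{u}{t}\big).
\]
Since $G\,\true\equiv t\equiv G\,\false$, we have $G\,b\equiv t$
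by~\eqref{eq:liar} and~\eqref{eq:idem}.
On the other hand, the two branches of $G\,b$ are equal, so
$G\,b\equiv\ite{b}{t}{u}$ by~\eqref{eq:idem}. Thus $t\equiv\ite{b}{t}{u}$.
Exchanging $t$ and $u$ gives $u\equiv\ite{b}{u}{t}$, and therefore $t\equiv u$.
\end{proof}

\begin{corollary}
\label{coro:eta}
The theory $\TE$ is trivial. So is the extension of $\T$ with binary sums, their
$\beta$-rules, and the $\eta$-law
\[
  t[b/z]\equiv\kw{case}\big(b;\ x.\,t[\kw{inl}\,x/z],\ y.\,t[\kw{inr}\,y/z]\big),
\]
even if case analysis is restricted to non-dependent result types.
In both theories all types are equal.
\end{corollary}
\begin{proof}
For sums, take $\kw{B}\eqdef\ast+\ast$, $\true\eqdef\kw{inl}\,\ast$,
$\false\eqdef\kw{inr}\,\ast$ and
$\ite{b}{x}{x'}\eqdef\kw{case}(b;\ \_.\,x,\ \_.\,x')$.
In both theories, naturality follows from the $\eta$-law for the term
$F\,(\ite{z}{x}{x'})$, so Thm.~\ref{thm:trivial} applies.
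All types are equal because they are terms of type $\ast$.
\end{proof}

By a \emph{model} of $\T$ we mean a category with families that interprets its
rules, with judgmental equality interpreted as equality.

\begin{corollary}
\label{coro:models}
Suppose that a model of $\T$ has a closed type $\kw{B}$ with closed terms
$\true,\false$ such that, for every context $\Gamma$, the two induced maps
$\Gamma\to\Gamma.\kw{B}$ form a coproduct diagram.
Then any two terms of the same type are equal in the model.
The hypothesis holds, in particular, if the category of contexts is cartesian
closed and $\true,\false$ exhibit $\kw{B}$ as a coproduct $1+1$.
\end{corollary}
\begin{proof}
By the coproduct property, given two terms of type $C$ in context $\Gamma$, there
is a unique term of type $C$ in context $\Gamma.\kw{B}$ that restricts to them at
$\true$ and $\false$. Existence, in the context $X{:}\ast,\,x{:}X,\,x'{:}X$,
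defines $\kw{if}$. Uniqueness gives naturality.
So the model interprets $\T$ extended with a natural conditional, in which
$X{:}\ast,\,x{:}X,\,x'{:}X\vdash x\equiv x':X$ is derivable by
Thm.~\ref{thm:trivial}.
For the last claim, $\Gamma.\kw{B}$ is the product of $\Gamma$ and $\kw{B}$, and
products distribute over coproducts in a cartesian closed category.
\end{proof}

\begin{example}[Looping combinators do not suffice]
\label{ex:finite}
Nonempty finite sets form a nontrivial cartesian closed category with binary
coproducts, in which every object is inhabited. For each $f:A\to A$, choose a
periodic point $p$, of period $m$ say, and let $L_n(f)\eqdef f^{k}(p)$ with
$k\ge 0$ and $k\equiv -n \pmod m$. Then $L_n(f)=f(L_{n+1}(f))$ for all $n$.
So the theorem of~\cite{hp} fails if fixed points are replaced by looping
combinators.
\end{example}

\begin{proposition}[Consistency]
\label{prop:consistent}
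The equation $\true\equiv\false$ is not derivable in $\TP$, in any context.
Nor is any equation between types headed by two different formers among $\ast$,
$\Bool$, $\Pi$ and $\Sigma$.
\end{proposition}
\begin{proof}
We use Scott's graph model~\cite{scott}: the continuous endofunctions of
$\mathcal{P}(\omega)$ form a retract of $\mathcal{P}(\omega)$, which gives an
interpretation of abstraction and application validating $\beta$.
Interpret raw terms in it, ignoring annotations. Send $\true$, $\false$, $\ast$,
$\Bool$, every $\Pi$-type and every $\Sigma$-type to $\{0\},\{1\},\ldots,\{5\}$
respectively. In a given environment, put:
\begin{align*}
  \sem{\tup{t,u}} &\eqdef \{2n\mid n\in\sem{t}\}\cup\{2n+1\mid n\in\sem{u}\}\\
  \sem{t.1} &\eqdef \{n\mid 2n\in\sem{t}\}
  \qquad\qquad
  \sem{t.2}\eqdef\{n\mid 2n+1\in\sem{t}\}\\
  \sem{\elim{z.C}{b}{t}{u}} &\eqdef
    (\sem{t}\cap\sem{u})\cup\{n\in\sem{t}\mid 0\in\sem{b}\}
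    \cup\{n\in\sem{u}\mid 1\in\sem{b}\}
\end{align*}
These operations are continuous, so the interpretation is well defined and
commutes with substitution. The $\beta$-rules and \textsc{Par} hold by inspection.
By induction on derivations, judgmentally equal terms have the same value in every
environment. The terms in the statement have different values.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have built a \textbf{fixed-point combinator} (Thm.~\ref{thm:fix}) from
$\ast:\ast$, $\Pi$-types, $\Sigma$-types and Booleans with a parallel conditional,
a theory which is \textbf{equationally consistent} (Prop.~\ref{prop:consistent}).
Requiring the conditional to commute with all functions leads to
\textbf{triviality} (Thm.~\ref{thm:trivial}). Hence this type of all types is
incompatible with \textbf{extensional sums}, both in the syntax
(Coro.~\ref{coro:eta}) and in models (Coro.~\ref{coro:models}).

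\smallskip
{\bf Future Work.}
The main open question is whether a fixed-point combinator exists with
$\beta$-rules alone, in $\TB$ or in $\lambda\ast$.
Our construction falls short of this in $\TB$ by one equation, the stationarity of
prefixing. To reach $\lambda\ast$ one would also have to remove the
$\Sigma$-types. We rely on their dependent projections in Lem.~\ref{lem:shift},
where a graph extracted from one step occurs in the types of two new steps.
In particular, we do not know whether Thm.~\ref{thm:trivial} holds without
$\Sigma$-types.

\smallskip
{\bf Related Work.}
Coquand and Herbelin~\cite{ch} extract looping combinators from inconsistency
proofs in a class of pure type systems. Our use of an arbitrary type $A$ as
falsity, with $f$ inserted in the proof, follows~\cite{mr,howe,ch}.
Barthe and Coquand~\cite{bc} show that a term based on Hurkens'
paradox~\cite{hurkens} becomes a fixed-point combinator when the domains of its
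abstractions are erased, although it is not one itself; see
also~\cite{gv,variation}.

The result closest to Thm.~\ref{thm:fix} is Coquand's paradox of
trees~\cite{trees}, where the computation rule of W-types recovers the subtrees of
a tree exactly. The result closest to Thm.~\ref{thm:trivial} is due to Pitts and
Taylor~\cite{pt}. They derive triviality from $\Pi$-types, extensional equality
types, and a type that names all types up to isomorphism.
The hypotheses are incomparable: we need $\Sigma$-types and a strict universe, but
no equality types.
Carneiro et al.~\cite{inversion} prove that type formers remain distinct and
injective under $\ast:\ast$ with the $\eta$-laws for $\Pi$, $\Sigma$ and the unit
type. By Coro.~\ref{coro:eta}, distinctness cannot be extended to the $\eta$-law
for sums, even when no recursion operator is postulated.

Several ingredients of the construction are classical. Forming a relation on the
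type of all relations by means of bounded monotone maps goes back to
Girard~\cite{girard,analysis}. The presentation of sets by graphs in inconsistent
type systems was developed by Miquel~\cite{miquel}. The graph $r$ is a version of
Mirimanoff's set of all well-founded sets~\cite{mirimanoff}.
Lem.~\ref{lem:swap} is a proof-relevant form of the commutation properties used in
termination proofs~\cite{bd}. The parallel conditional is familiar from the
semantics of PCF~\cite{plotkin}.

\appendix
\section{Rules of $\T$}

The empty context is well formed, and $\Gamma,x{:}A$ is well formed if
$\Gamma\vdash A:\ast$ and $x$ is fresh. For well-formed $\Gamma$, the typing rules
are:
\[
  \frac{}{\Gamma\vdash\ast:\ast}
  \qquad
  \frac{(x{:}A)\text{ occurs in }\Gamma}{\Gamma\vdash x:A}
  \qquad
  \frac{\Gamma\vdash t:A\quad\Gamma\vdash A\equiv B:\ast}{\Gamma\vdash t:B}
\]
\[
  \frac{\Gamma,x{:}A\vdash B:\ast}{\Gamma\vdash\Pi x{:}A.B:\ast}
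  \qquad
  \frac{\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B}
  \qquad
  \frac{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}{\Gamma\vdash t\,u:B[u/x]}
\]
\[
  \frac{\Gamma,x{:}A\vdash B:\ast}{\Gamma\vdash\Sigma x{:}A.B:\ast}
  \qquad
  \frac{\Gamma,x{:}A\vdash B:\ast\quad\Gamma\vdash t:A\quad\Gamma\vdash u:B[t/x]}
       {\Gamma\vdash\tup{t,u}_{\Sigma x:A.B}:\Sigma x{:}A.B}
\]
\[
  \frac{\Gamma\vdash t:\Sigma x{:}A.B}{\Gamma\vdash t.1:A}
  \qquad
  \frac{\Gamma\vdash t:\Sigma x{:}A.B}{\Gamma\vdash t.2:B[t.1/x]}
\]
Judgmental equality is the least equivalence relation on well-typed terms that is
closed under conversion of the type, is a congruence for every term former (also
under binders and in annotations), and contains the well-typed instances of
\[
  (\lambda x{:}A.t)\,u\equiv t[u/x]
  \qquad\qquad
  \tup{t,u}.1\equiv t
  \qquad\qquad
  \tup{t,u}.2\equiv u.
\]

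\end{document}
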